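\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[KdV limit of the Euler-Poisson system: a short proof]
{KdV limit of the Euler-Poisson system:\\ a short proof for all ion temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Pu proved that, in the Gardner-Morikawa scaling, solutions of the
Euler-Poisson system for ions follow their Korteweg-de Vries expansion on every
finite time interval, with a remainder bounded in $H^2$. We derive their
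theorem, for warm and cold ions at once and with the same norms, from one
elementary energy identity.
\end{abstract}

\maketitle

\section{Introduction}

Ion-acoustic waves in a plasma with Boltzmann electrons are modelled on the real
line by the Euler-Poisson system
\begin{equation}\label{phys}
\begin{split}
&\pt n+\px(nu)=0,\\
&\pt u+u\px u+\frac{T_i}{M}\frac{\px n}{n}=-\frac eM\px\phi,\\
&\px^2\phi=4\pi e\big(\bar n\exp(e\phi/T_e)-n\big).
\end{split}
\end{equation}
The unknowns are the ion density $n$, the ion velocity $u$ and the potential
$\phi$. The charge $e$, the ion mass $M$, the electron temperature $T_e$ and the
background density $\bar n$ are positive constants. The ions are called warm if
their temperature $T_i$ is positive, and cold if $T_i=0$.

The Korteweg-de Vries (KdV) equation was obtained from \eqref{phys} by formal
expansion in \cite{WT,SG}. Guo and Pu \cite{GP} justified the expansion for every
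$T_i\ge0$. The aim of this paper is to give a short proof of their theorem.

\subsection{Formal KdV expansion}
We measure density, velocity, potential and length in the units $\bar n$,
$(T_e/M)^{1/2}$, $T_e/e$ and $(T_e/(4\pi e^2\bar n))^{1/2}$. This changes the
estimates below only by fixed factors, and it leaves the single parameter
$T=T_i/T_e\ge0$. In the variables $\eps^{1/2}(x-Vt)$ and $\eps^{3/2}t$, again
called $x$ and $t$, with $0<\eps\le1$, the system reads
\begin{subequations}\label{EP}
\begin{align}
&\eps\pt n+\px\big((u-V)n\big)=0,\label{EP1}\\
&\eps\pt u+\px\big(\tfrac12u^2-Vu+T\log n+\phi\big)=0,\label{EP2}\\
&e^{\phi}-\eps\px^2\phi-n=0.\label{EP3}
\end{align}
\end{subequations}
Insert a formal series $(n,u,\phi)=\sum_{k\ge0}\eps^kU^{(k)}$, with
$U^{(k)}=(n^{(k)},u^{(k)},\phi^{(k)})$ and $U^{(0)}=(1,0,0)$. If $[\,\cdot\,]_k$
denotes the coefficient of $\eps^k$, the terms of order $\eps^{k+1}$ give
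\begin{equation*}
(\mathcal S_k)\qquad
\left\{
\begin{aligned}
&\pt n^{(k)}+\px[(u-V)n]_{k+1}=0,\\
&\pt u^{(k)}+\px[\tfrac12u^2-Vu+T\log n+\phi]_{k+1}=0,\\
&[e^\phi-n]_{k+1}=\px^2\phi^{(k)}.
\end{aligned}\right.
\end{equation*}
The system $(\mathcal S_0)$ has nonzero decaying solutions only if $V^2=1+T$,
which we assume from now on. It then says that $u^{(1)}=Vn^{(1)}$ and
$\phi^{(1)}=n^{(1)}$. For $k\ge1$, the first and third equations of
$(\mathcal S_k)$ are
\begin{equation}\label{rel}
\begin{split}
u^{(k+1)}&=Vn^{(k+1)}+g^{(k)},\qquad
\px g^{(k)}=-\pt n^{(k)}-\px[(n-1)u]_{k+1},\\
\phi^{(k+1)}&=n^{(k+1)}+\px^2\phi^{(k)}-[e^\phi-1-\phi]_{k+1}.
\end{split}
\end{equation}
The second equation plus $V$ times the first is
\begin{equation}\label{evol}
\begin{split}
&\pt\big(Vn^{(k)}+u^{(k)}\big)+\px\mathcal M_{k+1}=0,\\
&\mathcal M_{k+1}=\big[V(n-1)u+\tfrac12u^2+T(\log n-n)+\phi-n\big]_{k+1}.
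\end{split}
\end{equation}
By \eqref{rel}, $U^{(k+1)}$ drops out of $\mathcal M_{k+1}$. For $k=1$,
\eqref{evol} is the KdV equation
\begin{equation}\label{kdv}
\pt n^{(1)}+Vn^{(1)}\px n^{(1)}+\frac1{2V}\px^3n^{(1)}=0.
\end{equation}
For $k\ge2$ it is the linear equation
\begin{equation}\label{lkdv}
\pt n^{(k)}+V\px(n^{(1)}n^{(k)})+\frac1{2V}\px^3n^{(k)}=G^{(k-1)},
\end{equation}
whose source is determined by $U^{(1)},\dots,U^{(k-1)}$.

\begin{theorem}\label{thm-prof}
For every integer $m\ge3$ there is an $m'$ with the following property. Given
$\tau>0$ and initial values in $H^{m'}(\R)$ for $n^{(1)},\dots,n^{(4)}$, there
are profiles $U^{(1)},\dots,U^{(4)}\in C([0,\tau];H^m)$ that satisfy
$(\mathcal S_0)$--$(\mathcal S_3)$, and also \eqref{lkdv} for $k=4$.
\end{theorem}

These are the profiles of \cite[Theorems 1.1 and 1.2]{GP}. The main theorem
takes them as given, so its proof does not use Theorem \ref{thm-prof}. For
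completeness we construct them in the Appendix.

\subsection{Main result}
Define the remainder $(n_R,u_R,\phi_R)$, which depends on $\eps$, by
\begin{equation}\label{expan}
(n,u,\phi)=(1,0,0)+\sum_{k=1}^4\eps^kU^{(k)}+\eps^3(n_R,u_R,\phi_R).
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$ and
$\|f\|_j^2=\sum_{i\le j}\|\px^if\|^2$. Velocities are measured by
\begin{equation*}
\tn{f}_j^2=
\begin{cases}
\|f\|_j^2&\text{if }T>0,\\
\|f\|_j^2+\eps\|\px f\|_j^2&\text{if }T=0,
\end{cases}
\end{equation*}
and $Y^j$ is the corresponding space, $H^j$ or $H^{j+1}$. For the potential we
use the operator $\Lambda=1-\eps\px^2$, which satisfies
\begin{equation}\label{Lam}
\|\Lambda f\|_j^2=\|f\|_j^2+2\eps\|\px f\|_j^2+\eps^2\|\px^2f\|_j^2.
\end{equation}

\begin{theorem}\label{thm-main}
Let $T\ge0$ and $\tau>0$, and let $s\ge2$ be an integer. Suppose that
$U^{(1)},\dots,U^{(4)}\in C([0,\tau];H^{s+3})$ satisfy
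$(\mathcal S_0)$--$(\mathcal S_3)$. There are $\eps_0,C_\tau>0$, depending only
on $T,\tau,s$ and the profiles, such that the following holds. Let the data
$(n_0,u_0,\phi_0)$ satisfy \eqref{EP3} with $\phi_0\in H^1$, and suppose that
their remainder in \eqref{expan} obeys
\begin{equation*}
\eps(1+I)\le\eps_0,\qquad\text{where } I=\|n_R(0)\|_s+\tn{u_R(0)}_s.
\end{equation*}
Then \eqref{EP} has a unique solution with these data and with
$(\log n,u,\phi)\in C([0,\tau];H^s\times Y^s\times H^{s+2})$, and
\begin{equation}\label{main}
\sup_{[0,\tau]}\big(\|n_R\|_s^2+\tn{u_R}_s^2+\|\Lambda\phi_R\|_s^2\big)
\le C_\tau(1+I^2).
\end{equation}
In particular, for $s=2$, by \eqref{Lam} and with a larger $C_\tau$:
\par 1) if $T_i>0$, then
\begin{equation*}
\sup_{[0,\tau]}\|(n_R,u_R,\phi_R)\|_{H^2}^2
\le C_\tau\big(1+\|(n_R,u_R)(0)\|_{H^2}^2\big);
\end{equation*}
\par 2) if $T_i=0$, then
\begin{equation*}
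\begin{split}
\sup_{[0,\tau]}\big\{\|(n_R,u_R,\phi_R)\|_{H^2}^2
&+\eps\|\px^3(u_R,\phi_R)\|^2+\eps^2\|\px^4\phi_R\|^2\big\}\\
&\le C_\tau\big(1+\|(n_R,u_R)(0)\|_{H^2}^2+\eps\|\px^3u_R(0)\|^2\big).
\end{split}
\end{equation*}
\end{theorem}

\begin{remark}
If the initial remainders are bounded uniformly in $\eps$, the hypothesis only
asks that $\eps$ be small. Thus 1) and 2) contain \cite[Theorem 1.3]{GP}, whose
right-hand sides also include norms of $\phi_R(0)$.
\end{remark}

The difficulty is the electric force $\eps^{-1}\px\phi_R$ in the equation for
$u_R$. It is a lower order term for fixed $\eps$, but not uniformly in $\eps$.
Guo and Pu handle it by two different arguments. For $T_i>0$ they diagonalize
the system with Grenier's pseudodifferential method \cite{Gre}. For $T_i=0$ they
estimate time derivatives of $\phi_R$ and find a cancellation between the second
and third order energy estimates.

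The work closest to ours is that of Lannes, Linares and Saut \cite{LLS}. For
cold ions they differentiate the Poisson equation in space and use
$e^\phi-\eps\Delta$ as a symmetrizer for the velocity, in the norm
$\tn{\cdot}_s$. We borrow both ideas, and for $T=0$ our energy is a variant of
theirs. For warm ions they modify their argument and work in spaces that depend
on $\eps$ and $T$. Their results hold in higher dimensions and uniformly as
$T\to0$, and we pursue neither extension. A second order symmetrizer, however,
puts $\eps\|\px^{3}u_R\|^2$ into the $H^2$ energy, and the data in 1) do not
control this quantity.

Our proof rests on two observations. First, we use the classical variable
$\log n$ and the measure $n\,dx$, and we replace the coefficient $e^\phi$ in the
differentiated Poisson equation by $n$. The replacement is harmless because
$e^\phi-n=\eps\px^2\phi=O(\eps^2)$. The only weight left is then $n$, and the
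continuity equation cancels its time derivative exactly.

Second, put $A=1-\eps n^{-1}\px^2$, and let $r$ and $v$ be the errors in $\log n$
and $u$. Up to a source term, pressure and electric force add up to
$(T+A^{-1})\px r$. We invert the whole of this operator, that is, we test the
equation for $v$ with
\begin{equation}\label{yos}
z=(T+A^{-1})^{-1}v=A(1+TA)^{-1}v.
\end{equation}
The operator in \eqref{yos} is the Yosida approximation of $A$, with the
temperature as its parameter. It equals $A$ when $T=0$ and is comparable to the
identity when $T>0$. So one energy produces exactly the two norms in 1) and 2),
and its time derivative is given by the single identity \eqref{id}. The proof
needs no symbolic calculus, no estimate of $\pt\phi$, no higher order estimate
of $A^{-1}$, and no cancellation between different orders of differentiation.

Other approaches start from the physical energy. Pu \cite{Pu} extended the
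results of \cite{GP} to higher dimensions, treating warm and cold ions
separately. Han-Kwan \cite{HK} derived the KdV equation from the Vlasov-Poisson
system by relative entropy, which gives control at the level of $L^2$. For the
related quasineutral limit with warm ions, higher order modulated energies are
used in \cite{GHR,WY}.

Section 2 solves \eqref{EP} locally in time for fixed $\eps$. Section 3 contains
the uniform estimate and the proof of Theorem \ref{thm-main}. That proof quotes
two classical results, Kato's local existence theorem and Friedrichs' lemma on
mollifiers, and both are stated where they are used. Constants $C$ never depend
on $\eps$ or on the initial remainder, and subscripts $x,t$ denote derivatives.

\section{Local solutions}

Fix the integer $s\ge2$. We use freely the one-dimensional product estimates
\begin{equation}\label{prod}
\|af\|_j\le C\|a\|_{\max(j,1)}\|f\|_j,\qquad
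\tn{af}_0\le C\|a\|_1\tn{f}_0.
\end{equation}
The second follows from the first with $j=0,1$. In particular $H^j$ is a Banach
algebra for $j\ge1$, so $f\mapsto e^f-1$ and $f\mapsto\log(1+f)$ are analytic,
hence Lipschitz, near $0$ in $H^j$.

\begin{lemma}\label{L-poisson}
There is $\delta>0$, independent of $\eps$, such that for $\|n-1\|_s\le\delta$
equation \eqref{EP3} has a unique solution $\phi=\Phi(n)$ in $H^1$. It belongs to
$H^{s+2}$, and for two such densities
\begin{equation}\label{lip}
\|\Lambda(\Phi(n)-\Phi(\tilde n))\|_j\le2\|n-\tilde n\|_j,\qquad 0\le j\le s.
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{EP3} as $\Lambda\phi=n-1-Q(\phi)$, with $Q(\phi)=e^\phi-1-\phi$.
Since $Q$ vanishes to second order, \eqref{prod} gives, for small $\delta$,
\begin{equation*}
\|Q(\phi)-Q(\tilde\phi)\|_j\le\tfrac12\|\phi-\tilde\phi\|_j
\qquad\text{if }\|\phi\|_s,\|\tilde\phi\|_s\le2\delta,\quad 0\le j\le s.
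\end{equation*}
As $\|f\|_j\le\|\Lambda f\|_j$, the map $\phi\mapsto\Lambda^{-1}(n-1-Q(\phi))$
is a contraction of the ball $\|\phi\|_s\le2\delta$, and its fixed points satisfy
\eqref{lip}. Any two $H^1$ solutions for the same $n$ satisfy
$\int(e^\phi-e^{\tilde\phi})(\phi-\tilde\phi)+\eps\|(\phi-\tilde\phi)_x\|^2=0$,
so they coincide.
\end{proof}

With $\rho=\log n$ and $D=\pt+\eps^{-1}(u-V)\px$, the equations
\eqref{EP1}--\eqref{EP2} become
\begin{equation}\label{log}
\eps D\rho+u_x=0,\qquad \eps Du+T\rho_x+\phi_x=0.
\end{equation}

\begin{lemma}\label{L-local}
There is $\delta_1>0$, independent of $\eps$, and for each $\eps$ there is
$t_\eps>0$, such that for all data with $\|\rho_0\|_s+\tn{u_0}_s\le\delta_1$ the
system \eqref{EP} has a unique solution with
$(\rho,u,\phi)\in C([0,t_\eps];H^s\times Y^s\times H^{s+2})$.
\end{lemma}

\begin{proof}
We use Kato's theorem \cite{K1,K2} in the following form. Let $B$ be an affine
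map from $\R^d$ to the symmetric $d\times d$ matrices. Let $F$ map the ball
$\|W\|_s\le\kappa$ into $H^s$, and be Lipschitz there in each of the norms
$\|\cdot\|_j$, $0\le j\le s$. Then there is $t_0>0$ such that, for all data with
$\|W_0\|_s\le\kappa/2$, the system $W_t+B(W)W_x=F(W)$ has a unique solution in
$C([0,t_0];H^s)$ with values in the ball.

Put $\phi=\Phi(e^\rho)$. By Lemma \ref{L-poisson}, $\phi_x$ and $\phi_{xx}$ are
Lipschitz functions of $\rho$ in these norms, on a ball whose radius does not
depend on $\eps$. If $T>0$, then \eqref{log} has the required form with
$W=(\sqrt T\rho,u)$. If $T=0$, take $W=(\rho,u,\sqrt\eps\,q)$ and solve
\begin{equation*}
\eps D\rho=-q,\qquad \eps Du=-\phi_x,\qquad \eps Dq=-q^2-\phi_{xx},
\qquad q(0)=\px u_0.
\end{equation*}
Then $y=q-u_x$ satisfies $\eps Dy=-(q+u_x)y$ and $y(0)=0$. Hence $u_x=q\in H^s$,
and \eqref{log} holds. Conversely, a solution of \eqref{log} solves this system
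with $q=u_x$, which gives uniqueness.
\end{proof}

\section{Uniform energy estimates: all $T_i\ge0$}

We first show that the error and its derivatives all solve the same linear
system. We then prove an $L^2$ estimate for that system and deduce Theorem
\ref{thm-main}.

\subsection{Reduction}
Three profiles are enough for the comparison. Let
\begin{equation*}
(n_a,u_a,\phi_a)=(1,0,0)+\eps U^{(1)}+\eps^2U^{(2)}+\eps^3U^{(3)},
\qquad \rho_a=\log n_a,
\end{equation*}
and let $R_1,R_2,R_3$ be the left-hand sides of \eqref{EP} evaluated at
$(n_a,u_a,\phi_a)$. By $(\mathcal S_1)$--$(\mathcal S_3)$, the functions
$\pt n^{(k)}$ and $\pt u^{(k)}$, $k\le3$, belong to $C([0,\tau];H^{s+2})$. So
each $R_i$ is a power series in $\eps$ that converges, for small $\eps$, in the
Banach algebra $C([0,\tau];H^{s+1})$. Its coefficients up to order $\eps^3$
vanish by $(\mathcal S_0)$--$(\mathcal S_2)$. Therefore, on $[0,\tau]$,
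\begin{equation}\label{res}
\|(R_1,R_2,R_3)\|_{s+1}\le C\eps^4,\qquad
\|(n_a-1,\rho_a,u_a,\phi_a)\|_{s+2}\le C\eps.
\end{equation}

Consider a solution of \eqref{EP}, with the regularity of Lemma \ref{L-local}, on
an interval $[0,t_1]\subset[0,\tau]$. Set
\begin{equation*}
(r,v,\psi)=(\rho-\rho_a,\,u-u_a,\,\phi-\phi_a),\qquad
X(t)=\|r(t)\|_s+\tn{v(t)}_s+\eps^3.
\end{equation*}
The linear system, whose coefficients are the exact $n$ and $u$, is
\begin{subequations}\label{lin}
\begin{align}
&Dr+\eps^{-1}v_x=f,\label{lin1}\\
&Dv+\eps^{-1}(Tr_x+\psi_x)=g,\label{lin2}\\
&n\psi_x-\eps\psi_{xxx}=nr_x+\eps h.\label{lin3}
\end{align}
\end{subequations}

\begin{lemma}\label{L-red}
Let $\eps$ be small, and suppose that $X\le\eps^2$ on $[0,t_1]$. Then
\begin{equation}\label{bds}
\|n-n_a\|_s+\|\Lambda\psi\|_s\le CX,\qquad
\|n-1\|_s+\|\rho\|_s+\tn{u}_s\le C\eps.
\end{equation}
Moreover, for $0\le k\le s$ the triple $\px^k(r,v,\psi)$ solves \eqref{lin} with
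sources $(f_k,g_k,h_k)\in C([0,t_1];L^2\times Y^0\times L^2)$ such that
\begin{equation}\label{src}
\|f_k\|+\tn{g_k}_0+\|h_k\|\le CX.
\end{equation}
\end{lemma}

\begin{proof}
Since $n-n_a=n_a(e^r-1)$, the bounds on $n$, $\rho$ and $u$ follow from
\eqref{res}. Since $\phi=\Phi(n)$ and $\phi_a=\Phi(n_a+R_3)$, the bound on $\psi$
follows from \eqref{lip}. By \eqref{Lam} and $X\le\eps^2$ we also have
\begin{equation}\label{psi}
\|\psi\|_s\le CX,\qquad \|\psi\|_{s+2}\le CX/\eps,\qquad
\|\phi\|_{s+2}\le C\eps.
\end{equation}

\emph{The case $k=0$.} The $x$-derivative of \eqref{EP3} is
$e^\phi\phi_x-\eps\phi_{xxx}=n\rho_x$. From this equation and from \eqref{log},
subtract the corresponding equations for the approximate solution. Writing
$e^\phi\psi_x=n\psi_x+\eps\phi_{xx}\psi_x$, we obtain \eqref{lin} with
\begin{align*}
f_0&=-\eps^{-1}\big(v\,\px\rho_a+R_1/n_a\big),\\
g_0&=-\eps^{-1}\big(v\,\px u_a+R_2\big),\\
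h_0&=\eps^{-1}\big((n-n_a)\px\rho_a-(e^\phi-e^{\phi_a})\px\phi_a-\px R_3\big)
-\phi_{xx}\psi_x.
\end{align*}
By \eqref{res}, \eqref{bds} and \eqref{psi}, every term inside the large
parentheses is $O(\eps X)$, and
$\|\phi_{xx}\psi_x\|_s\le C\eps\cdot X/\eps$. Thus
\begin{equation}\label{src0}
\|f_0\|_s+\tn{g_0}_s+\|h_0\|_s\le CX.
\end{equation}

\emph{The case $1\le k\le s$.} Applying $\px^k$ to \eqref{lin} gives the sources
\begin{equation}\label{fk}
\begin{gathered}
f_k=\px^kf_0-\eps^{-1}[\px^k,u]r_x,\qquad
g_k=\px^kg_0-\eps^{-1}[\px^k,u]v_x,\\
h_k=\px^kh_0-\eps^{-1}[\px^k,n-1](\psi-r)_x.
\end{gathered}
\end{equation}
A commutator $[\px^k,a]b_x$ is a linear combination of products
$\px^ia\,\px^jb$ with $i,j\le s$ and $i+j\le s+1<2s$. In each product one factor
carries at most $s-1$ derivatives, and so lies in $H^1$. Hence, by \eqref{prod},
\begin{equation*}
\|[\px^k,a]b_x\|\le C\|a\|_s\|b\|_s,\qquad
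\tn{[\px^k,a]b_x}_0\le C\tn{a}_s\tn{b}_s.
\end{equation*}
Together with \eqref{bds} and \eqref{src0}, this proves \eqref{src}.
\end{proof}

\subsection{Energy estimates}
In the next statement $(r,v,\psi)$ is an arbitrary solution of \eqref{lin}.

\begin{proposition}\label{P-energy}
Let $n-1,u\in C([0,t_1];H^2)$ satisfy \eqref{EP1}, with $\frac12\le n\le2$ and
$|n_x|+|u_x|\le K\eps$. Let $(r,v,\psi)$ and $(f,g,h)$ belong to
$C([0,t_1];L^2\times Y^0\times L^2)$ and satisfy \eqref{lin} in the sense of
distributions. Then $E=\|r\|^2+\tn{v}_0^2$ obeys
\begin{equation}\label{energy}
E(t)\le CE(0)+C\int_0^t\big(E+\|f\|^2+\tn{g}_0^2+\|h\|^2\big)\,dt',
\end{equation}
where $C$ depends only on $K$ and $T$.
\end{proposition}

\begin{proof}
Assume first that $r,v\in C^1([0,t_1];H^2)$ and $\psi\in C([0,t_1];H^3)$.

\emph{The multiplier.} As in \eqref{yos}, define $w$ and $z$ by
\begin{equation}\label{wz}
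w+Tz=v,\qquad nz=nw-\eps w_{xx}.
\end{equation}
If $T=0$, this means $w=v$. If $T>0$, it means $(1+T)nw-T\eps w_{xx}=nv$. The
operator on the left is an isomorphism $H^2\to L^2$ by the Lax-Milgram lemma, and
it is $C^1$ in $t$ by \eqref{EP1}. In both cases $w$ and $Tz=v-w$ belong to
$C^1([0,t_1];H^2)$. Define $N\ge0$ by
\begin{equation*}
N^2=\int nzv=\int\big(nw^2+\eps w_x^2+Tnz^2\big).
\end{equation*}
We have
\begin{equation}\label{equiv}
\tn{v}_0\le CN,\qquad
\Big|\int nz\chi\Big|\le CN\tn{\chi}_0\quad\text{for all }\chi\in Y^0.
\end{equation}
Indeed, if $T>0$ then $\|w\|+\|z\|\le CN$, while if $T=0$ then $w=v$ and
$\int nz\chi=\int(nv\chi+\eps v_x\chi_x)$. The choice $\chi=v$ gives
$N\le C\tn{v}_0$. Hence $\mathcal E=\int nr^2+N^2$ is equivalent to $E$,
uniformly in $\eps$.

\emph{The identity.} Multiply \eqref{lin1} by $nr$ and \eqref{lin2} by $nz$, add,
and integrate. The continuity equation \eqref{EP1} gives
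$\int n\chi D\chi=\frac12\frac d{dt}\int n\chi^2$ for
$\chi\in C^1([0,t_1];H^1)$. By \eqref{wz}, the terms containing $D$ are therefore
\begin{equation*}
\begin{split}
\int(nrDr+nzDv)&=\int\big(nrDr+nwDw+TnzDz+\eps w_x(Dw)_x\big)\\
&=\frac12\frac{d\mathcal E}{dt}+\frac12\int u_xw_x^2.
\end{split}
\end{equation*}
For the singular terms, \eqref{wz} and \eqref{lin3} give
\begin{equation*}
\int nz\psi_x=\int w(n\psi_x-\eps\psi_{xxx})=\int nwr_x+\eps\int wh.
\end{equation*}
Since $w+Tz=v$, it follows that
\begin{equation*}
\frac1\eps\int\big(nrv_x+Tnzr_x+nz\psi_x\big)=\frac1\eps\int n(rv)_x+\int wh.
\end{equation*}
One more integration by parts yields
\begin{equation}\label{id}
\frac12\frac{d\mathcal E}{dt}
=\int\Big(\frac{n_x}{\eps}\,rv-\frac12u_xw_x^2\Big)+\int(nrf+nzg-wh).
\end{equation}
The first integral is at most $C\mathcal E$, because $|n_x|+|u_x|\le K\eps$. By
\eqref{equiv}, the second is at most
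$C\mathcal E^{1/2}(\|f\|+\tn{g}_0+\|h\|)$. Integration in time gives
\eqref{energy}.

\emph{Removal of the extra regularity.} Let $J=J_\eta$ be a standard mollifier in
$x$. By \eqref{lin}, the triple $J(r,v,\psi)$ has the regularity assumed above.
As in \eqref{fk}, it solves \eqref{lin} with the sources
\begin{equation*}
Jf-\eps^{-1}[J,u]r_x,\qquad Jg-\eps^{-1}[J,u]v_x,\qquad
Jh-\eps^{-1}[J,n](\psi-r)_x.
\end{equation*}
Friedrichs' lemma \cite{Fr} states that if $a\in C^1$ has a bounded derivative
and $b\in L^2$, then $\|[J,a]b_x\|\le C\|a_x\|_{L^\infty}\|b\|$, and
$[J,a]b_x\to0$ in $L^2$ as $\eta\to0$. When $T=0$ we have $v\in H^1$, so that
also $\px([J,u]v_x)=[J,u]v_{xx}+[J,u_x]v_x\to0$ in $L^2$. Thus, for fixed $\eps$,
the new sources are bounded in $L^2\times Y^0\times L^2$ and converge there to
$(f,g,h)$ at each time. Dominated convergence gives \eqref{energy} in general.
\end{proof}

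\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
By \eqref{expan},
\begin{equation}\label{conv}
(n-n_a,v,\psi)=\eps^3(n_R,u_R,\phi_R)+\eps^4U^{(4)}.
\end{equation}
For small $\eps_0$ this gives $X(0)\le C\eps^3(1+I)\le\eps^2/2$, and Lemma
\ref{L-local} provides a local solution.

Suppose that the solution exists, with $X\le\eps^2$, on
$[0,t_1]\subset[0,\tau]$. By Lemma \ref{L-red} and the embedding
$H^2\subset W^{1,\infty}$, Proposition \ref{P-energy} applies to
$\px^k(r,v,\psi)$ for $0\le k\le s$. Summing over $k$ gives
\begin{equation*}
X(t)^2\le CX(0)^2+C\int_0^tX(t')^2\,dt'.
\end{equation*}
By Gronwall's inequality there is $C_1$, independent of $\eps$, $I$ and $t_1$,
such that
\begin{equation}\label{final}
X(t)\le C_1\eps^3(1+I)\le C_1\eps_0\,\eps^2,\qquad 0\le t\le t_1.
\end{equation}
Choose $\eps_0$ so small that $C_1\eps_0\le\frac12$ and that the bound $C\eps$ in
\eqref{bds} is at most $\delta_1$. Then $X(t_1)\le\eps^2/2$, and Lemma
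\ref{L-local} continues the solution to time $t_1+t_\eps$. Since $X$ is
continuous and $t_\eps$ does not depend on $t_1$, the solution exists and
satisfies \eqref{final} on all of $[0,\tau]$. Finally, \eqref{bds}, \eqref{conv}
and \eqref{final} give \eqref{main}.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Theorem \ref{thm-prof}]
The KdV equation \eqref{kdv} is globally well posed in $H^j$ for every integer
$j\ge2$ \cite{BS}. This gives $a=n^{(1)}$. The linear equation \eqref{lkdv} is
solved by truncation in frequency, since $\px^3$ is skew-adjoint and hence
\begin{equation*}
\frac d{dt}\|n^{(k)}\|_j\le C\|a\|_{j+2}\|n^{(k)}\|_j+\|G^{(k-1)}\|_j.
\end{equation*}
We alternate between \eqref{rel} and \eqref{lkdv}, losing finitely many
derivatives at each step. It remains to check that the antiderivatives
$g^{(1)},g^{(2)},g^{(3)}$ in \eqref{rel} can be taken in Sobolev spaces.

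Call a function \emph{local} if it is a polynomial, without constant term, in the
$n^{(j)}$ already constructed and their $x$-derivatives. By \eqref{kdv} and
\eqref{lkdv}, time derivatives of local functions are local. Call a local
function \emph{conserved} if its time derivative is the $x$-derivative of a local
function. For $k\ge2$, \eqref{rel} and \eqref{evol} give
\begin{equation}\label{rec}
2V\px g^{(k)}=\pt g^{(k-1)}+\px\big(\mathcal M_{k+1}-2V[(n-1)u]_{k+1}\big).
\end{equation}
So $g^{(k)}$ can be taken local if $g^{(k-1)}$ is conserved, and it suffices to
show that $g^{(1)}$ and $g^{(2)}$ are conserved.

From \eqref{rel} and \eqref{kdv} we find $g^{(1)}=-\frac V2a^2+\frac1{2V}a_{xx}$
and
\begin{equation*}
\pt g^{(1)}=\px\Big(\frac{V^2}3a^3+\frac12aa_{xx}-\frac14a_x^2
+\frac1{2V}a_{xt}\Big).
\end{equation*}
Thus $g^{(1)}$ is conserved. With $P=[(n-1)u]_3$ we have
$\mathcal M_3=VP-\frac{V^2}6a^3-\frac12aa_{xx}+\px^2\phi^{(2)}$, and \eqref{rec}
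gives
\begin{equation*}
2Vg^{(2)}=-VP+\Big(\frac{V^2}6a^3-\frac14a_x^2\Big)
+\px\Big(\frac{a_t}{2V}+\px\phi^{(2)}\Big).
\end{equation*}
The last term is clearly conserved. The middle term is the KdV energy density.
Its time derivative is $-\px\big(\frac1{8V}\mathcal M_2^2+\frac12a_xa_t\big)$,
where $\mathcal M_2=V^2a^2+a_{xx}$. To treat $P$, multiply the left-hand sides of
\eqref{EP} by $u$, $n-1$ and $\phi_x$ respectively, and add. The sum is
$\eps\pt((n-1)u)+\px\Pi$, where
\begin{equation*}
\Pi=(n-1)u(u-V)+\tfrac12u^2+T(n-1-\log n)+e^\phi-1-\phi-\tfrac\eps2\phi_x^2.
\end{equation*}
Evaluate this sum at $\sum_{k\le3}\eps^kU^{(k)}$. The left-hand sides of
\eqref{EP} are then $O(\eps^4)$ by $(\mathcal S_0)$--$(\mathcal S_2)$, and the
multipliers are $O(\eps)$. So the coefficient of $\eps^4$ vanishes, that is,
$\pt P+\px[\Pi]_4=0$. Hence $P$ is conserved, and so is $g^{(2)}$.
\end{proof}

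\end{document}
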